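\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\new\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
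\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title[Homogeneous Loops and Lie's Third Theorem]{Homogeneous Loops, Reductive Spaces, and Lie's Third Theorem for Lie--Yamaguti Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinyon and Weinstein left open the problem of characterizing the reductive homogeneous spaces which carry a global homogeneous loop multiplication. Infinitesimally, the problem asks which Lie--Yamaguti algebras satisfy Lie's third theorem. We solve it for simply connected spaces which have compact isotropy or are semisimple symmetric, and we show that every compact simply connected homogeneous Lie loop is diffeomorphic to a Lie group. For arbitrary Lie groups we prove that no effective characterization exists: the problem is undecidable already for metabelian groups. Every Lie--Yamaguti algebra is nevertheless a quotient of an integrable one.
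\end{abstract}
\maketitle

\section{Introduction}

A reductive homogeneous space $G/H$ has a natural multiplication near its base point. One lifts two points to the exponential of the reductive complement, multiplies in $G$, and projects. The tangent structure of this multiplication is a Lie--Yamaguti algebra, just as that of a Lie group is a Lie algebra. This paper concerns the global form of Lie's third theorem in this setting. We determine, for the classical families of spaces, when a multiplication of the same kind exists on all of $G/H$, and we prove that for arbitrary spaces the question is undecidable.

The local theory is due to Nomizu \cite{No}, Yamaguti \cite{Ya} and Kikkawa \cite{Ki}. The global objects come from smooth sections $\phi:G/H\to G$ which send the base point to $1$ and satisfy
\begin{enumerate}
\item[(H1)] the image of $\phi$ is closed under inversion;
\item[(H2)] $h\phi(x)h^{-1}=\phi(hx)$ for all $h\in H$, $x\in G/H$.
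\end{enumerate}
We call these \emph{Kikkawa sections}. The product $x\diamond y=\phi(x)y$ then makes $G/H$ a homogeneous left loop, and $G/H$ is reductive. Kinyon and Weinstein \cite{KW} attached a Lie--Yamaguti algebra to each Leibniz algebra and integrated it by an explicit Kikkawa section. In \S6 of their paper they record as open the problem of characterizing the reductive spaces which have such a section.

Lie groups and Riemannian symmetric spaces of noncompact type are the classical examples. Scheerer \cite{Sc} classified the quotients of compact connected groups which have a continuous section, with no equivariance required; the exceptional cases come from the octonions. Nagy and Strambach \cite{NS} applied his work to compact loops. Figula \cite{Fi} treated two-sided loops satisfying (H2) on reductive spaces of small dimension.

Our first result (Theorem \ref{thm:structure}) holds for all Lie groups. If a simply connected space $G/H$ has a Kikkawa section, then it has the homotopy type of a compact Lie group, and it is diffeomorphic to that group if it is compact. In particular the Moufang loop $S^7$ has no homogeneous loop structure. The main step is a theorem on compact groups which is close to what can be extracted from Scheerer's list. Our proof does not use the list; it compares degrees on $\pi_3$ in centralizers.

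We then give complete answers for two families. Suppose that $G/H$ is simply connected.
\begin{itemize}
\item If $H$ is compact, a Kikkawa section exists if and only if $H$ has a normal complement in a maximal compact subgroup of $G$ (Theorem \ref{thm:riem}). This decides Lie's third theorem for every Lie--Yamaguti algebra whose inner derivations preserve a Euclidean metric (Theorem \ref{thm:metric}).
\item If $G/H$ is a semisimple symmetric space, of any signature, a Kikkawa section exists if and only if each irreducible factor is a Lie group or a Riemannian symmetric space of noncompact type (Theorem \ref{thm:sym}).
\end{itemize}

Our central result (Theorem \ref{thm:dioph}) shows that nothing of this kind is possible in general. From an integer polynomial $P$ we construct a reductive homogeneous space of a metabelian group. The space is diffeomorphic to a Euclidean space, and it has a Kikkawa section exactly when $P$ has no integer zero. The same condition governs the integrability of its Lie--Yamaguti algebra, whichever enveloping group is used. Thus no algorithm can decide either question from the structure constants. On the positive side, every Lie--Yamaguti algebra becomes integrable after an extension by a Lie algebra (Theorem \ref{thm:quotient}).

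As in \cite{KW}, our loops are left loops: division on the other side is not required. The last section describes the cases which we have not settled.

\section{Sections and retractions}\label{sec:ret}

All Lie groups and algebras are real and finite dimensional, and simply connected spaces are connected. Throughout, $H$ is a closed subgroup of a connected Lie group $G$.

A reductive decomposition $\fg=\fh\oplus\fm$ makes $\fm$ a Lie--Yamaguti algebra, with operations
\[
[\![X,Y]\!]=[X,Y]_{\fm},\qquad \{X,Y,Z\}=[[X,Y]_{\fh},Z].
\]
Every Lie--Yamaguti algebra arises in this way from its \emph{standard envelope}, in which $\fh$ is the span of the inner derivations $\{X,Y,\cdot\}$; see \cite{Ya} or \cite[\S5]{KW}. In any reductive decomposition for which $\fh$ acts faithfully on $\fm$, the standard envelope is the ideal $[\fm,\fm]_{\fh}\oplus\fm$.

The tangent space at $1$ to the image of a Kikkawa section is an $\Ad(H)$-invariant complement of $\fh$. We call it the \emph{tangent algebra} of the section.

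\begin{definition}
A Lie--Yamaguti algebra is \emph{integrable} if it is isomorphic to the tangent algebra of a Kikkawa section, for some $G$ and $H$.
\end{definition}

It is convenient to replace a section by the associated projection onto $H$.

\begin{definition}
A \emph{retraction} is a continuous map $r:G\to H$ such that
\[
r(1)=1,\qquad r(hgh')=h\,r(g)\,h'\quad(h,h'\in H,\ g\in G).
\]
It is \emph{symmetric} if $r(g^{-1})=r(g)^{-1}$.
\end{definition}

The formulas $r(g)=\phi(gH)^{-1}g$ and $\phi(gH)=g\,r(g)^{-1}$ match retractions with continuous sections satisfying (H2). The image of $\phi$ is $r^{-1}(1)$, so (H1) holds exactly when $r$ is symmetric. Thus Kikkawa sections correspond to smooth symmetric retractions. A homomorphism $G\to H$ which is the identity on $H$ is an example.

If $gh=h'g$ with $h,h'\in H$, then $r(g)h=h'r(g)$. Hence $r$ maps the centralizer in $G$ of any subset of $H$ into its centralizer in $H$. Applying the same remark to one-parameter subgroups, we obtain
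\begin{equation}\label{eq:fusion}
\xi\in\fh\ \text{ and }\ \Ad(g)\xi\in\fh\quad\Longrightarrow\quad \Ad(r(g))\xi=\Ad(g)\xi .
\end{equation}
For abstract loops this control of conjugacy is known; see for instance \cite{Ca}.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item If a retraction exists, then $H$ is connected, its universal cover $\tilde H$ is a closed subgroup of the universal cover $\tilde G$, and the retraction lifts to one from $\tilde G$ to $\tilde H$. Smoothness and symmetry are preserved.
\item An integrable Lie--Yamaguti algebra $\fm$ is the tangent algebra of a Kikkawa section for which $G$ and $H$ are simply connected and $\fh$ acts faithfully on $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H=r(G)$ is connected. Lift $r$ to $\tilde r:\tilde G\to\tilde H$ with $\tilde r(1)=1$. By uniqueness of lifts, $\tilde r$ is a left inverse of $\tilde H\to\tilde G$ and satisfies the same identities as $r$. This proves (1). For (2), pass to the covers. The kernel of the action of $\fh$ on $\fm$ is an ideal of $\fg$, so it generates a closed connected normal subgroup $I\subseteq H$ of $G$. The retraction descends to $G/I\to H/I$, with the same tangent algebra.
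\end{proof}

Conversely, if $G/H$ is simply connected, a Kikkawa section with values in $\tilde G$ projects to one with values in $G$.

We next show that the choice of complement is irrelevant. We use the following result of Bordemann and Wagemann \cite[Theorem 3.1]{BW}: for simply connected $G$ there is a smooth map $s:G\to\fg$ with $s(1)=0$ and $ds_1=\mathrm{id}$ which intertwines conjugation with the adjoint action. Replacing $s(g)$ by $\frac12(s(g)-s(g^{-1}))$, we may assume that $s(g^{-1})=-s(g)$.

\begin{proposition}\label{prop:twist}
If $G/H$ is simply connected and has a Kikkawa section, then every $\Ad(H)$-invariant complement of $\fh$ is the tangent algebra of a Kikkawa section.
\end{proposition}

\begin{proof}
We may assume that $G$ is simply connected. Let $\phi$ be a Kikkawa section with image $\Sigma$ and tangent algebra $\fm$. Any other invariant complement is the graph of an equivariant linear map $B:\fm\to\fh$. Extend $B$ by zero on $\fh$, put $\psi=B\circ s$, and define
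\[
\phi'(x)=\phi(x)\exp\psi(\phi(x)).
\]
This section satisfies (H2) and is tangent to the graph of $B$. To check (H1), let $g\in\Sigma$ and $h=\exp\psi(g)$. Then $g_1=h^{-1}g^{-1}h$ lies in $\Sigma$, and $\psi(g_1)=-\Ad(h^{-1})\psi(g)=-\psi(g)$. Therefore $(gh)^{-1}=g_1\exp\psi(g_1)$ is in the image of $\phi'$.
\end{proof}

The loops $x+\exp(s\lambda(x))y$ of \cite{KW} arise by this twisting from the translation subgroup of a semidirect product. The same device gives a weak form of Lie's third theorem with no hypotheses.

\begin{theorem}\label{thm:quotient}
Every Lie--Yamaguti algebra is the quotient of an integrable one by an ideal which is a Lie algebra.
\end{theorem}

\begin{proof}
Let $\fg=\fh\oplus\fm$ be the standard envelope, and let $\iota:H_1\to G_1$ be the homomorphism of simply connected groups integrating $\fh\to\fg$. Its graph is a closed subgroup of $G_1\times H_1$, and $(g,h)\mapsto(\iota(h),h)$ is a homomorphic retraction onto it. The subspace $\fm\times\fh$ is an invariant complement of the graph, so it is integrable by Proposition \ref{prop:twist}. The first projection is a morphism of Lie--Yamaguti algebras onto $\fm$. Its kernel $0\times\fh$ is a Lie algebra, with zero ternary product.
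\end{proof}

\section{Compact groups}\label{sec:compact}

We recall some facts from \cite{MT,On}. For a compact connected Lie group, $\pi_3$ is free abelian, with one generator for each simple ideal, represented by the subgroup $SU(2)_\alpha$ of a long root. A map between groups with simple Lie algebras therefore has a \emph{degree}, by which we always mean its effect on $\pi_3$. A homomorphism has nonnegative degree, and the degree is zero only if it is trivial. For any root $\alpha$, the degree $n_\alpha$ of $SU(2)_\alpha$ is the ratio of the squared length of a long root to that of $\alpha$. Thus $n_\alpha\in\{1,2,3\}$, and $3$ occurs only in $G_2$.

\begin{lemma}\label{lem:even}
Let $C\ne SU(2)$ be compact, simple and simply connected. Every continuous map $C\to SU(2)$ has even degree.
\end{lemma}

\begin{proof}
Compose the map with a generator $S^3\to C$. The result is homotopic to $x\mapsto x^d$, where $d$ is the degree. So multiplication by $d$ on $\pi_k(S^3)$ factors through $\pi_k(C)$. If $C$ is not a symplectic group, then $\pi_4(C)=0$, while $\pi_4(S^3)=\Z/2$. If $C=Sp(n)$ with $n\geq2$, then $\pi_6(C)=0$, while $\pi_6(S^3)=\Z/12$.
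\end{proof}

\begin{proposition}\label{prop:degree}
Let $A$ and $C$ be compact, simple and simply connected. Let $\iota:A\to C$ be a homomorphism of degree $j$, and let $f:C\to A$ be a continuous map of degree $d$ such that
\[
f(1)=1,\qquad f(\iota(a)\,c\,\iota(a)^{-1})=a\,f(c)\,a^{-1}.
\]
Put $p=3$ if $A=G_2$, and $p=2$ otherwise. If $p$ does not divide $dj$, then $\iota$ is an isomorphism.
\end{proposition}

\begin{proof}
Choose a maximal torus $T$ of $A$ and a maximal torus of $C$ containing $\iota(T)$. For a root $\beta$ of $C$, let $\bar\beta$ be its pullback to $T$. For every subgroup $S\subseteq T$, the map $f$ sends $Z_C(\iota S)^0$ into $Z_A(S)^0$.

\emph{Step 1. If $\bar\beta\ne0$, some root of $A$ is an integer multiple of $\bar\beta$.} Take $S=\ker\bar\beta$. The group $SU(2)_\beta$ centralizes $\iota(S)$, and the restriction of $f$ to it has degree $dn_\beta\neq0$. Hence $Z_A(S)^0$ is not a torus. Some root of $A$ is therefore trivial on $S$, and so lies in $\Z\bar\beta$.

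\emph{Step 2. Reduction to rank one.} Let $\gamma$ be a root of $A$, and take $S=(\ker\gamma)^0$. The only simple ideal of $Z_A(S)$ is $\su(2)_\gamma$. The roots of $C_\gamma=Z_C(\iota S)$ are the $\beta$ with $\bar\beta\in\R\gamma$. Let $\fc_1,\dots,\fc_q$ be the simple ideals of $C_\gamma$. For each $l$, denote by
\begin{itemize}
\item $n_l\in\{1,2,3\}$ the degree of $\fc_l$ in $C$;
\item $j_l\geq0$ the degree of the projection $\su(2)_\gamma\to\fc_l$;
\item $d_l$ the image of the $l$th generator under $f_*:\pi_3(C_\gamma)\to\pi_3(Z_A(S))=\Z$.
\end{itemize}
Computing in $\pi_3(A)$ and $\pi_3(C)$, we find
\begin{equation}\label{eq:degrees}
d\,n_l=n_\gamma d_l,\qquad \sum_l j_ln_l=j\,n_\gamma,\qquad\text{hence}\qquad\sum_l j_ld_l=dj .
\end{equation}

If $A=G_2$, choose $\gamma$ short. Then $3$ divides $n_1$, so $C=G_2$ and we are done. From now on $A\neq G_2$ and $dj$ is odd. For each $\gamma$, choose $l$ with $j_ld_l$ odd. Lifting $f$ to universal covers and applying Lemma \ref{lem:even}, we see that $\fc_l=\su(2)_\alpha$ for a root $\alpha$ of $C$. The projection $\su(2)_\gamma\to\fc_l$ is then an isomorphism. Thus $j_l=1$, and we may choose the sign of $\alpha$ so that $\bar\alpha=\gamma$. We claim that
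\begin{equation}\label{eq:claim}
\iota(\su(2)_\gamma)=\su(2)_\alpha .
\end{equation}

\emph{Step 3. Long roots.} Let $\gamma$ be long, and grade the complexified Lie algebra of $C$ by the coroot $\iota(\gamma^\vee)$. By Step 1, the top component has degree $2$ and is the $T$-weight space of $\gamma$. As in any grading of a simple Lie algebra, the top component is irreducible under the component of degree $0$ and contains the root space of a long root.

Consider a root $\beta$ of degree $0$. If $\bar\beta\ne0$, its root space annihilates the top component, since it would change the $T$-weight. If $\bar\beta=0$, its root space belongs to a simple ideal of $C_\gamma$ other than $\fc_l$, so it commutes with $\su(2)_\alpha$. The root space of $\alpha$ is therefore a submodule of the top component, and so is all of it. This proves \eqref{eq:claim}. It also shows that $\alpha$ is long, whence $j=1$.

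\emph{Step 4. Short roots.} If $n_\gamma=2$, the first equation in \eqref{eq:degrees} gives $n_l=2$. Since $j=1$, the second shows that $j_k=0$ for $k\ne l$. This proves \eqref{eq:claim} again.

Finally, let $\beta$ be any root with $\bar\beta\neq0$, and choose $\gamma$ proportional to $\bar\beta$. Then $\beta$ is a root of $C_\gamma$ which does not vanish on $\iota(\gamma^\vee)=\alpha^\vee$, so $\beta=\pm\alpha$. Hence an $A$-invariant complement of $\iota(\fa)$ in $\fc$ has only the weight zero, and $A$ acts trivially on it. Thus $\iota(\fa)$ is an ideal of $\fc$.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $K$ be a compact connected Lie group with a retraction onto a closed subgroup $L$. Then each simple ideal of $\fl$ projects isomorphically onto a simple ideal of $\fk$. Consequently $[\fl,\fl]$ has a complementary ideal in $[\fk,\fk]$.
\end{theorem}

\begin{proof}
Lift the retraction to the universal covers, restrict it to the compact factor of $\tilde K$, and project to the compact factor of $\tilde L$. This reduces us to the case where $K$ and $L$ are simply connected.

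Let $A$ be a simple factor of $L$, and let $C_i$ be the simple factors of $K$. Let $\iota_i:A\to C_i$ be the projections, and let $f_i:C_i\to A$ be the restriction of the retraction followed by the projection onto $A$. These maps satisfy the hypotheses of Proposition \ref{prop:degree}. Since the retraction is the identity on $A$, their degrees satisfy $\sum_i d_ij_i=1$. Some $d_ij_i$ is therefore prime to $p$, and $\iota_i$ is an isomorphism.

The other factors of $L$ commute with $A$, so they project trivially to this $C_i$. Thus $L$ projects isomorphically onto a product of simple factors of $K$. The remaining factors give the complement.
\end{proof}

To pass to noncompact groups we use the splitting theorem \cite[Chapter XV, Theorem 3.1]{Ho}. If $K$ is a maximal compact subgroup of $G$, there is a submanifold $E\ni1$, diffeomorphic to a vector space and invariant under conjugation by $K$, such that multiplication $E\times K\to G$ is a diffeomorphism. The second coordinate is a smooth retraction
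\begin{equation}\label{eq:r0}
r_0:G\to K .
\end{equation}

\begin{theorem}\label{thm:structure}
Suppose that $G$ is simply connected and has a retraction onto $H$. Then $H$ is simply connected. If $L\subseteq K$ are maximal compact subgroups of $H$ and $G$, then $K=N\rtimes L$ for a compact simply connected group $N$. The space $G/H$ is homotopy equivalent to $N$, and is diffeomorphic to $N$ if it is compact.
\end{theorem}

\begin{proof}
The retraction shows that $H$ is connected and that $\pi_1(H)$ injects into $\pi_1(G)$. So $K$ and $L$ are simply connected. Composing with the retraction \eqref{eq:r0} of $H$ onto $L$ gives a retraction $K\to L$. The proof of Theorem \ref{thm:compact} provides $N$.

The maps $K/L\to G/L\to G/H$ are homotopy equivalences, and their composite embeds $K/L\cong N$ as a closed submanifold. If $G/H$ is compact, the two closed manifolds have the same dimension, so they coincide.
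\end{proof}

By Lemma \ref{lem:cover}, this applies to the universal cover of every space with a Kikkawa section. In particular $S^7$ and $\R P^7$ have none, for any transitive group, although the bundle $SO(8)\to S^7$ is trivial.

\section{Riemannian homogeneous spaces}\label{sec:riem}

The retraction \eqref{eq:r0} need not be symmetric. We repair it by means of an invariant choice of midpoints.

\begin{proposition}\label{prop:mid}
A connected Lie group $G$ has a smooth symmetric retraction onto each maximal compact subgroup $K$.
\end{proposition}

\begin{proof}
By a theorem of Abels \cite{Ab}, a manifold with a smooth proper action of a Lie group with finitely many components has a smooth equivariant map to the quotient of the group by a maximal compact subgroup. Apply this to $G\times\Z/2$ acting on $G/K\times G/K$, where $\Z/2$ exchanges the factors. We obtain a smooth $G$-map $\mu:G/K\times G/K\to G/K$ with $\mu(x,y)=\mu(y,x)$.

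For $g\in G$, choose $c\in G$ with $cK=\mu(K,gK)$, and put
\[
r(g)=r_0(c^{-1})^{-1}\,r_0(c^{-1}g).
\]
This does not depend on $c$, so $r$ is smooth, and $r(1)=1$. For $kgk'$ we may use $kc$, which gives $r(kgk')=k\,r(g)\,k'$. For $g^{-1}$ we may use $g^{-1}c$, which gives $r(g^{-1})=r(g)^{-1}$.
\end{proof}

\begin{theorem}\label{thm:riem}
Let $H$ be compact, let $G/H$ be simply connected, and let $K\supseteq H$ be a maximal compact subgroup of $G$. The following are equivalent.
\begin{enumerate}
\item $G/H$ has a Kikkawa section.
\item $G/H$ has a continuous section satisfying {\rm(H2)}.
\item $\fh$ has a complementary ideal in $\fk$.
\item $K=N\rtimes H$ for a closed normal subgroup $N$.
\end{enumerate}
If these conditions hold, every invariant complement of $\fh$ in $\fg$ is the tangent algebra of a Kikkawa section.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and restrict the retraction to $K$. By Theorem \ref{thm:compact}, $[\fh,\fh]$ has a complementary ideal $\fn$ in $[\fk,\fk]$. The map $\pi_1(H)\to\pi_1(K)$ is injective because of the retraction, and surjective because $K/H\simeq G/H$ is simply connected. Tensoring with $\R$, we see that
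\begin{equation}\label{eq:ab}
\fh/[\fh,\fh]\to\fk/[\fk,\fk]\quad\text{is an isomorphism.}
\end{equation}
Hence $\fn$ is complementary to $\fh$ in $\fk$, and (3) holds.

Assume (3), and let $N$ be the connected normal subgroup generated by the ideal. The orbit map $N\to K/H$ is a covering of a simply connected space, so it is a diffeomorphism. This gives (4).

Assume (4). The retraction of Proposition \ref{prop:mid}, followed by the homomorphism $K\to H$, is a smooth symmetric retraction. This gives (1). The last assertion is Proposition \ref{prop:twist}.
\end{proof}

\begin{example}
The spaces $Sp(p,q)/Sp(p)$ have Kikkawa sections. If $G$ is compact and simple and $0\neq\fh\neq\fg$, then $G/H$ has none.
\end{example}

An integration of a Lie--Yamaguti algebra may use a larger group than that of its standard envelope. The next result shows that this does not help in the Riemannian case.

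\begin{theorem}\label{thm:metric}
Let $\fg=\fh\oplus\fm$ be the standard envelope of a Lie--Yamaguti algebra, let $G$ be its simply connected group, and let $H$ be the connected subgroup with Lie algebra $\fh$. If $\fm$ is integrable, then
\begin{enumerate}
\item[$(*)$] $H$ is closed and simply connected, and a maximal compact subgroup $L$ of $H$ has a normal complement in a maximal compact subgroup $K$ of $G$.
\end{enumerate}
If $\fh$ preserves a positive definite inner product on $\fm$, then $(*)$ is also sufficient for integrability.
\end{theorem}

\begin{proof}
Let $(G',H')$ integrate $\fm$ as in Lemma \ref{lem:cover}(2). Then $\fg$ and $\fh$ are ideals of $\fg'$ and $\fh'$. Connected normal subgroups of simply connected Lie groups are closed and simply connected. So $G$ is a closed subgroup of $G'$, and $H$ is closed and simply connected.

Let $L'\subseteq K'$ be maximal compact subgroups of $H'$ and $G'$. By normality, $K=K'\cap G$ and $L=L'\cap H$ are maximal compact in $G$ and $H$. They are products of simple factors of $K'$ and $L'$. By Theorem \ref{thm:structure}, each simple factor of $L$ projects isomorphically onto a simple factor of $K'$. That factor must belong to $K$, since $L\subseteq K$. This proves $(*)$.

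Conversely, assume $(*)$ and the existence of the inner product. Let $c:H\to\mathrm{Aut}(\fm)$ be the isotropy representation, and let $H^+$ be the closure of its image. This compact connected group acts on $\fg$, and hence on $G$. The elements $(h,c(h)^{-1})$, $h\in H$, form a closed normal subgroup of $G\rtimes H^+$. The quotient $G^+$ has Lie algebra $\fh^+\oplus\fm$, and $G^+/H^+=G/H$. Also $[\fh^+,\fh^+]=[\fh,\fh]=\fl$.

Let $K^+\supseteq H^+$ be maximal compact in $G^+$. By $(*)$, the space $G/H$ has the homotopy type of a simply connected Lie group, so it is $2$-connected. Thus $\pi_1(H^+)\cong\pi_1(K^+)$, and \eqref{eq:ab} holds for this pair.

The algebra $[\fk^+,\fk^+]$ lies in $\fg$, and it generates a compact subgroup $K_1\supseteq L$ of $G$. The composite $K_1\subseteq G\to K\to L$ is a retraction. By Theorem \ref{thm:compact}, $\fl$ has a complementary ideal in $[\fk^+,\fk^+]$. By \eqref{eq:ab}, this ideal is complementary to $\fh^+$ in $\fk^+$. Now Theorem \ref{thm:riem} shows that $\fm$ is integrable.
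\end{proof}

\section{Symmetric spaces}\label{sec:sym}

Let $\fg$ be semisimple, and let $\sigma$ be an involution whose fixed algebra $\fh$ contains no nonzero ideal of $\fg$. The $(-1)$-eigenspace $\fm$ is a semisimple Lie triple system, and $\fg$ is its standard envelope. The pair $(\fg,\fh)$ is a sum of irreducible pairs. Each of these either has simple $\fg$, or is of \emph{group type}: the sum of two copies of a simple algebra, with the diagonal as subalgebra.

\begin{theorem}\label{thm:sym}
Let $G/H$ be the simply connected symmetric space of $(\fg,\fh)$. The following are equivalent.
\begin{enumerate}
\item $G/H$ has a Kikkawa section.
\item The Lie triple system $\fm$ is integrable.
\item Each irreducible factor is of group type or is Riemannian of noncompact type.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $G$ simply connected. Every derivation of $\fm$ extends to $\fg$ and is therefore given by an element of $\fh$. So (1) and (2) are equivalent, by Lemma \ref{lem:cover} and Proposition \ref{prop:twist}.

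A factor of group type has a homomorphic retraction. For a Riemannian factor of noncompact type, the Cartan decomposition gives a smooth symmetric retraction. Thus (3) implies (1).

For the converse, a symmetric retraction $r$ can be restricted and projected to each factor, so we may assume that $\fg$ is simple. Choose a Cartan involution $\theta$ commuting with $\sigma$, with eigenspace decomposition $\fg=\fu\oplus\fp$. We use the standard structure theory in \cite{He}. The group of $\fu$ is $U=K\times Z$, where $K$ is maximal compact in $G$, and $Z$ is trivial or isomorphic to $\R$.

The group $L=(K^\sigma)^0$ is maximal compact in $H$. By Theorem \ref{thm:structure}, it is semisimple, and each of its simple factors projects onto a simple factor of $K$. It follows that $\sigma$ is the identity on every simple factor of $K$ which it preserves.

Put $U_H=U\cap H$. For $u\in U$, write $r(u)=r_1(u)\exp P$ with $r_1(u)\in U_H$ and $P\in\fp\cap\fh$. Then $r_1:U\to U_H$ is a symmetric retraction. We claim that
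\begin{equation}\label{eq:minus}
\xi\in(\fp\cap\fh)_{\C}\ \text{ and }\ \Ad(u)\xi=-\xi\quad\Longrightarrow\quad\Ad(r_1(u))\xi=-\xi .
\end{equation}
Indeed, \eqref{eq:fusion} gives $\Ad(r_1(u)e^{P})\xi=-\xi$. Applying $\theta$ gives the same equation with $-P$ in place of $P$. So $e^{2\ad P}\xi=\xi$. Since $\ad P$ is diagonalizable over $\R$, we get $[P,\xi]=0$, and the claim follows.

If $\sigma$ is the identity on $\fu$, then $\fh=\fu$, because $\fp$ is an irreducible $\fu$-module and $\fh\neq\fg$. This is the Riemannian case. Two other cases remain, and we show that neither occurs.

\emph{Case 1: $\sigma$ inverts $Z\neq1$.} Let $X$ be the generator of $Z$ for which $\ad X$ is a complex structure on $\fp$. Here $U_H=L$. The path $r_1(\exp tX)$ lies in the finite center of $L$, so it is constant. But $\Ad(\exp\pi X)=-1$ on $\fp$, so \eqref{eq:minus} forces $\fp\cap\fh=0$. This is impossible, since $\sigma$ anticommutes with $\ad X$ on $\fp\neq0$.

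\emph{Case 2: $\sigma$ fixes $Z$ and exchanges two simple factors $K_1$, $K_2$ of $K$.} Choose a Cartan subalgebra $\ft_1$ of $\fk_1$ and a root $\alpha$. Let $Y_1\in\ft_1$ span the coroot line of $\alpha$, and put $Y_2=\sigma Y_1$. Extend $\{Y+\sigma Y: Y\in\ft_1\}$ to a Cartan subalgebra $\ft$ of $\fu\cap\fh$. The elements $u_t=\exp t(Y_1-Y_2)$ centralize $\ft$. Hence
\[
r_1(u_t)=\exp\rho(t)
\]
for a continuous path $\rho$ in $\ft$ with $\rho(0)=0$.

Let $w\in K_1$ represent the reflection in $\alpha$. The element $w\,\sigma(w)$ of $L$ conjugates $u_t$ to $u_t^{-1}$, and acts on $\ft$ as the reflection along $Y_1+Y_2$. Since $r_1$ is symmetric, this reflection sends $\rho(t)$ to $-\rho(t)$. Thus $\rho(t)\in\R(Y_1+Y_2)$.

Since $\fu$ is not simple, $\fg_\C$ is simple. So $\fp_\C$ is either irreducible under $\fu$, or is the sum of two conjugate irreducible eigenspaces of $Z$. In both cases it has a $\sigma$-stable irreducible summand. This summand is a tensor product of a $\fk_1$-module, the corresponding $\fk_2$-module, and a module for the rest of $\fu$. The $\fk_1$-module is nontrivial, since $\fk_1$ is not an ideal of $\fg$. We can therefore find $0\neq v\in\fp_\C$ and a real $c\neq0$ with
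\[
[Y_1,v]=icv,\qquad [Y_2,v]=-icv .
\]
The vector $\sigma v$ has the opposite eigenvalues. So $\xi=v+\sigma v$ is a nonzero element of $(\fp\cap\fh)_\C$ which commutes with $Y_1+Y_2$, and it is fixed by every $r_1(u_t)$. But $\Ad(u_t)\xi=-\xi$ for $t=\pi/2c$. This contradicts \eqref{eq:minus}.
\end{proof}

Outside the symmetric case, a simple group can retract onto a proper noncompact subgroup.

\begin{example}\label{ex:sl3}
Let $G=SL_3(\R)$, and let $H$ consist of the matrices $a_s=\mathrm{diag}(e^s,e^s,e^{-2s})$. The function $F(g)=\sum_{i,j\leq2}g_{ij}^2$ is positive on $G$, and $F(a_sga_{s'})=e^{2(s+s')}F(g)$. So $r(g)=a_s$, where $s=\frac14\log\bigl(F(g)/F(g^{-1})\bigr)$, is an analytic symmetric retraction.
\end{example}

\section{Metabelian groups and Diophantine equations}\label{sec:dioph}

Let the abelian Lie algebra $\fa=\R^m$ act on a vector space $V$ by commuting operators $D(t)$, and put $E(t)=\exp D(t)$. Let $G=V\rtimes\fa$, with product
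\[
(v,t)(v',t')=(v+E(t)v',t+t'),
\]
and let $H$ be a linear subspace $U\subseteq V$. The space $G/H$ is diffeomorphic to a vector space, so Theorem \ref{thm:structure} imposes no restriction.

By a \emph{solution} on an open subset of $\fa$ we mean a smooth family of linear maps $\ell_t:V\to U$ such that
\begin{equation}\label{eq:sol}
\ell_tu=u=\ell_tE(t)u\qquad(u\in U).
\end{equation}

\begin{lemma}\label{lem:sol}
If every point of $\fa$ has a neighborhood on which there is a solution, then $G/H$ has a Kikkawa section. There is a solution near every $t$ for which $U\cap E(t)U=0$.
\end{lemma}

\begin{proof}
The conditions \eqref{eq:sol} are affine, so a partition of unity gives a global solution $\ell$. Then $\ell^*_t=\ell_{-t}E(-t)$ is also a solution, and $\ell^{**}=\ell$. After averaging we may assume that $\ell^*=\ell$. Now $r(v,t)=\ell_tv$ is a smooth symmetric retraction.

If $U\cap E(t)U=0$, the map $(u,u')\mapsto u+E(t)u'$ is injective near $t$ and has a smooth family of left inverses. The sum of the two components of a left inverse is a solution.
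\end{proof}

We will build a pair $(V,U)$ for which $U$ meets $E(t)U$ only where prescribed equations hold. The use of periodic functions to force real unknowns to be integers goes back to Richardson \cite{Ri}.

Fix $P\in\Z[y_1,\dots,y_n]$ of degree at most $e$, where $e\geq2$. Put $m=n+3$, and write the points of $\fa$ as $t=(\tau,\omega,t_0,\dots,t_n)$. Consider the forms of degree $e$
\[
Q_1=t_0^e\,P(t_1/t_0,\dots,t_n/t_0),\qquad
Q_2=\tau^{e-2}\bigl((t_0-6\tau)(t_0-7\tau)+\omega^2\bigr).
\]
Call $t$ \emph{critical} if
\[
\tau=\pm1,\qquad t_0,\dots,t_n\in2\pi\Z,\qquad Q_1(t)=Q_2(t)=0 .
\]
At a critical point, $Q_2=0$ gives $6\leq t_0/\tau\leq7$, so $t_0=2\pi\tau$. The numbers $t_k/t_0$ then form an integer zero of $P$. Conversely, each integer zero of $P$ gives a critical point with $\tau=1$. We encode the three conditions in three modules.

\emph{The first module.} Let $V_1$ be the dual of the space of polynomials of degree at most $4$ in one variable. Let $D(t)=\tau\partial$, where $(\partial v)(q)=v(q')$, so that $E(t)\ev_x=\ev_{x+\tau}$. Let $U_1$ be spanned by $\ev_0$ and $\ev_1$. Evaluations at four distinct points are independent, so $U_1\cap E(t)U_1=0$ unless $\tau\in\{0,\pm1\}$.

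For $|\tau|<1$, the functionals
\[
\ev_0,\quad \ev_1,\quad (\ev_\tau-\ev_0)/\tau,\quad (\ev_{1+\tau}-\ev_1)/\tau
\]
depend smoothly on $\tau$ and are independent, also at $\tau=0$. A smooth family of maps $V_1\to U_1$ which fix the first two and kill the last two is a solution on $|\tau|<1$.

We also fix one projection $\pi_1:V_1\to U_1$, by
\begin{gather*}
\pi_1v=v(q_0)\ev_0+v(q_1)\ev_1,\\
q_0=1-3x^2+2x^3+x^2(1-x)^2,\qquad q_1=3x^2-2x^3 .
\end{gather*}
It satisfies
\begin{equation}\label{eq:pi1}
\pi_1\partial U_1=0,\qquad \pi_1\partial(\ker\pi_1)=U_1 .
\end{equation}
The first equation holds because $q_0'$ and $q_1'$ vanish at $0$ and $1$. If the second failed, a nonzero $q$ in the span of $q_0,q_1$ would have $q'$ in the same span. As $q'$ vanishes at $0$ and $1$, it would be zero. But the span contains no nonzero constant.

\emph{The second module.} Let $V_2=\R\oplus\C^{n+1}$, viewed as a real space, with $E(t)=\mathrm{diag}(1,e^{it_0},\dots,e^{it_n})$. Let $U_2$ be the real line through $w=(1,\dots,1)$. Then $U_2\cap E(t)U_2=0$ unless all $t_k$ lie in $2\pi\Z$, in which case $E(t)w=w$. The map $\pi_2$ which sends a vector to its first coordinate times $w$ is a constant global solution.

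\emph{The third module.} Let $z_1,\dots,z_m$ be the coordinate functions on $\fa$. Let $U_3$ be the space of linear functionals on forms of degree $e$ which vanish on $Q_1$ and $Q_2$. For $\lambda\in U_3$, let $N(t)\lambda$ be the list of numbers
\[
\lambda\bigl((z_i(t)z_k-z_k(t)z_i)\,q\bigr),\qquad i<k,\quad q\text{ a monomial of degree }e-1 .
\]
Thus $N(t):U_3\to U_3'$ is a linear map to a coordinate space, and it depends linearly on $t$. For $t\ne0$, the forms in this list span all the forms of degree $e$ which vanish at $t$. Hence
\[
\ker N(t)=U_3\cap\R\ev_t ,
\]
which is nonzero exactly when $Q_1(t)=Q_2(t)=0$.

Put $V_3=U_3\oplus U_3'$ and $D(t)(\lambda,\lambda')=(0,N(t)\lambda)$. Then $U_3\cap E(t)U_3=\ker N(t)$, and $E(t)$ fixes this subspace pointwise. The projection $\pi_3:V_3\to U_3$ is a constant global solution.

Finally, let $V_4$ be the sum of one-dimensional modules in which the real weight $z_k$ occurs $k$ times, for $k=1,\dots,m$. Its role is to restrict automorphisms. Define
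\[
V=(V_1\otimes V_2\otimes V_3)\oplus V_4,\qquad U=U_1\otimes U_2\otimes U_3 ,
\]
and let $G_P$ and $H_P$ be the resulting groups. Let $\pi:V\to U$ be $\pi_1\otimes\pi_2\otimes\pi_3$ on the first summand and zero on $V_4$. We have $\pi D(t)U=0$. Therefore
\[
\fm_P=\ker\pi\oplus\fa
\]
is a reductive complement of $\fh_P=U$. All the structure constants are rational and can be computed from $P$.

\begin{lemma}\label{lem:env}
The algebra $\fg_P$ is the standard envelope of $\fm_P$. Every automorphism of $\fg_P$ preserves $V$, and its restriction to $V$ commutes with all the $E(t)$.
\end{lemma}

\begin{proof}
Let $D_\tau$ be the operator of the first basis vector of $\fa$. Modulo $U_1\otimes V_2\otimes V_3$, it acts on $U$ as $\partial\otimes1\otimes1$. Since $\partial:U_1\to V_1/U_1$ is injective, $U$ acts faithfully on $\fm_P$. For $v\in\ker\pi_1$ and $u_i\in U_i$ we have
\[
\pi D_\tau(v\otimes u_2\otimes u_3)=\pi_1\partial v\otimes u_2\otimes u_3 .
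\]
By \eqref{eq:pi1}, the $\fh_P$-components of $[\fm_P,\fm_P]$ span $U$. This proves the first assertion.

Because of $V_4$, the nilradical of $\fg_P$ is $V$. An automorphism therefore preserves $V$ and permutes the weights of $\fa=\fg_P/V$ on $V_\C$, respecting multiplicities. The weights on the tensor product are imaginary, and the real weights $z_k$ have distinct multiplicities. So the automorphism induces the identity on $\fa$. As $V$ is abelian, its restriction to $V$ commutes with each $D(t)$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:dioph}
For every integer polynomial $P$, the following are equivalent.
\begin{enumerate}
\item $P$ has no zero in $\Z^n$.
\item The reductive space $G_P/H_P$ has a Kikkawa section.
\item The Lie--Yamaguti algebra $\fm_P$ is integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), so that there are no critical points. On $|\tau|<1$, the tensor product of the solutions for the three modules, extended by zero on $V_4$, is a solution. If $|\tau|\geq1$, then at least one factor of
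\[
U\cap E(t)U=\bigotimes_{i=1}^3\bigl(U_i\cap E(t)U_i\bigr)
\]
is zero. Lemma \ref{lem:sol} gives (2). By Proposition \ref{prop:twist}, (2) implies (3).

Assume (3), and suppose that $P$ has an integer zero. Choose a critical point $t$ with $\tau=1$, and let $\xi=\ev_0\otimes w\otimes\ev_t\in U$. Then
\begin{equation}\label{eq:orbit}
E(t)\xi=\ev_1\otimes w\otimes\ev_t\in U,\qquad
E(t)^2\xi=\ev_2\otimes w\otimes\ev_t\notin U .
\end{equation}
Let $r:G'\to H'$ integrate $\fm_P$ as in Lemma \ref{lem:cover}(2). By Lemma \ref{lem:env}, $\fg_P$ is an ideal of $\fg'$, and $U=\fg_P\cap\fh'$. Regard $t$ as an element of $\fg'$, and put $h=r(\exp t)\in H'$. By \eqref{eq:fusion},
\[
\Ad(h)\xi=E(t)\xi .
\]
The automorphism $\Ad(h)$ preserves $\fg_P$ and $U$. By Lemma \ref{lem:env}, it commutes with $E(t)$ on $V$. Hence $E(t)^2\xi=\Ad(h)^2\xi$ lies in $U$, contradicting \eqref{eq:orbit}.
\end{proof}

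By the negative solution of Hilbert's tenth problem \cite{Ma}, there are $n$ and $e$ for which no algorithm decides whether an integer polynomial in $n$ variables of degree at most $e$ has an integer zero. The dimension of $\fg_P$ is bounded in terms of $n$ and $e$. This gives the following consequence.

\begin{corollary}
No algorithm decides, from rational structure constants, whether a simply connected reductive homogeneous space has a Kikkawa section, or whether a Lie--Yamaguti algebra is integrable. Both statements remain true for metabelian enveloping algebras of bounded dimension, for a suitable bound.
\end{corollary}

\begin{example}
The first module alone, with $\fa=\R$, gives a small obstruction. Here $G$ is a $6$-dimensional nilpotent group, $H\cong\R^2$, and $G/H\cong\R^4$ is reductive. Translation by $1$ sends $\ev_0$ to $\ev_1$, and these elements of $\fh$ are not conjugate under the abelian group $H$. By \eqref{eq:fusion}, there is not even a continuous section satisfying (H2).
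\end{example}

\section{Further Questions}

Between the cases solved in \S\S\ref{sec:riem}--\ref{sec:sym} and the undecidable ones lie the nonsymmetric quotients of real reductive groups by noncompact reductive subgroups. Theorem \ref{thm:structure} and \eqref{eq:fusion} restrict them strongly, but Example \ref{ex:sl3} shows that the answer is richer than in the symmetric case. We have not classified them. We also do not know whether the problem is decidable for nilpotent groups, since our construction uses rotations in an essential way.

For spaces which are not simply connected, our criteria apply to the universal cover, and a problem of descent remains. Let $K$ be the quotient of $SU(5)\times SU(5)$ by the central elements $(z,z^2)$, and let $H$ be the diagonal copy of $SU(5)$. The formula $r(a,b)=ab^{-1}a$ defines a symmetric retraction, although $H$ has no normal complement in $K$. So condition (4) of Theorem \ref{thm:riem} is not necessary in this generality.

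Finally, one can ask for more from the multiplication. The sections of Proposition \ref{prop:twist} are smooth but not canonical, and they need not give two-sided loops. It would be interesting to know which of the algebras in Theorem \ref{thm:metric} integrate to two-sided loops, and which integrate to geodesic loops, as the Leibniz algebras of \cite{KW} do.

\end{document}
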